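\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Degrees of equivariantly birationally rigid hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be sufficiently large and $3\le d\le n+1$. We prove that a smooth hypersurface of dimension $n$ and degree $d$ which is birationally rigid with respect to some finite group exists if and only if $n+2\le4d$. For birational solidity the exact condition is $n+2\le5d$. Fermat hypersurfaces attain both bounds. In every dimension $n\ge4$ they are equivariantly superrigid in the first range, and between the two bounds they have exactly two equivariant Mori models.
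\end{abstract}

\section{Introduction}

This paper belongs to the birational classification of varieties with an action of a finite group $G$. The ground field is $\CC$. Equivariant resolution of singularities and the equivariant minimal model program (see \cite{BCHM,Pr}) transform every uniruled $G$-variety into one of the following kind.

\begin{definition}
A \emph{$G$-Mori fibre space} is an equivariant contraction $V\to S$ of normal projective varieties such that $V$ is terminal and $G\mathbb Q$-factorial, $\dim S<\dim V$, $\rho^G(V/S)=1$, and $-K_V$ is relatively ample.
\end{definition}

\begin{definition}
Let $X$ be a $G$-Mori fibre space over a point. It is \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space with a base of positive dimension. It is \emph{$G$-birationally rigid} if every $G$-Mori fibre space $G$-birational to $X$ is $G$-isomorphic to $X$. It is \emph{$G$-birationally superrigid} if, in addition, all its $G$-birational self-maps are biregular.
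\end{definition}

A smooth hypersurface $X\subset\PP^{n+1}$ of dimension $n\ge3$ and degree $d\le n+1$ is a $G$-Mori fibre space for every finite $G\subset\Aut(X)$. For the trivial group it is birationally rigid exactly when $d=n+1$; this is the outcome of work begun by Iskovskikh and Manin and completed in \cite{dF}. A group action can make hypersurfaces of smaller degree rigid, as Segre and Manin showed for cubic surfaces. Cheltsov, Krylov and Ma'u \cite{CKM} recently classified the $G$-birationally rigid cubic threefolds. Cheltsov, Mangolte and Shramov \cite{CMS} ask when $\PP^n$ is $G$-birationally rigid, and give examples with $n=4,5,7$. The closest work in unbounded dimension is that of Cheltsov, Sarikyan and Zhuang \cite{CSZ}, who construct smooth $G$-birationally superrigid Fano varieties with arbitrarily small equivariant $\alpha$-invariant.

We study the equivariant counterpart of the result of \cite{dF}: for which $n$ and $d$ is there a smooth hypersurface that is birationally rigid, or solid, with respect to some finite group? Throughout, $d\ge2$ and
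\begin{itemize}
\item $N=n+2$ is the number of variables, $I=N-d$ is the Fano index, and $H$ is the hyperplane class;
\item $p_j=x_1^{jd}+\dots+x_N^{jd}$;
\item $W=\mu_d^N\rtimes S_N$ is the monomial group, whose ring of invariants is $\CC[p_1,\dots,p_N]$.
\end{itemize}

The next two theorems answer the question for $d\ge3$ in all large dimensions.

\begin{theorem}\label{A}
There is a constant $n_0$ such that the following hold whenever $n\ge n_0$ and $3\le d\le n+1$.
\begin{enumerate}
\item A smooth hypersurface of dimension $n$ and degree $d$ that is $G$-birationally rigid for some finite $G$ exists if and only if $n+2\le4d$. The same is true for superrigidity.
\item A smooth hypersurface of dimension $n$ and degree $d$ that is $G$-solid for some finite $G$ exists if and only if $n+2\le5d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $n\ge4$ and $2\le d\le n+1$. Let $X=\{p_1=0\}\subset\PP^{n+1}$ be the Fermat hypersurface, and let $G\simeq\mu_d^{n+1}\rtimes S_{n+2}$ be the image of $W$ in $\Aut(X)$.
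\begin{enumerate}
\item If $n+2\le4d$, then $X$ is $G$-birationally superrigid.
\item If $4d<n+2\le5d$, then exactly two $G$-Mori fibre spaces are $G$-birational to $X$, namely $X$ and the Fano variety
$$X'=\{p_1=tp_2-p_3=0\}\subset\PP(1^N,d).$$
All $G$-birational self-maps of $X$ are biregular.
\item If $n+2>5d$, then $X$ is not $G$-solid.
\end{enumerate}
\end{theorem}

\begin{remark}
The ``only if'' parts of Theorem \ref{A} use the classification of finite simple groups, and we do not compute $n_0$. Theorem \ref{B} does not use the classification.
\end{remark}

\begin{remark}
For each $d\ge3$, smooth $G$-solid hypersurfaces of degree $d$ therefore occur in only finitely many dimensions. The Fermat cubic is superrigid for $4\le n\le10$ and has two models for $11\le n\le13$. It is rational for even $n$, so for $n=4,6,8,10,12$ its automorphism group is a finite subgroup of the Cremona group of rank $n$ that equals its own normalizer.
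\end{remark}

\section{Fermat complete intersections and their orbits}

In this section and in Section \ref{fermat}, $G$ is the image of $W$ in $\operatorname{PGL}_N(\CC)$. For $1\le s\le N-1$ put
$$X_s=\{p_1=\dots=p_s=0\}\subset\PP^{N-1},\qquad X=X_1$$
(cf. \cite{CSZ,EJM}). Let $\nu(x)$ be the number of distinct non-zero values among $x_1^d,\dots,x_N^d$.

\begin{lemma}\label{smooth}
We have $\nu\ge s+1$ on $X_s$, and $X_s$ is a smooth complete intersection. It is irreducible for $s\le N-2$, and $X_{N-1}$ is a single $G$-orbit.
\end{lemma}
\begin{proof}
If $\nu(x)\le s$, the equations form an invertible homogeneous Vandermonde system for the multiplicities of the non-zero values, which is impossible. The Vandermonde determinant then shows that the Jacobian matrix has rank $s$. Complete intersections of positive dimension are connected. On $X_{N-1}$ the numbers $x_i^d$ are the roots of a polynomial $T^N-c$.
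\end{proof}

Avilov \cite{Av} excludes zero-dimensional centres by using a part of an orbit that is cut out by a linear subspace. We need a version of this device with equations of higher degree.

\begin{lemma}\label{orbit}
Let $s\le N-2$ and $x\in X_s$.
\begin{enumerate}
\item The orbit $Gx$ contains a non-empty subset $\Omega$ that does not impose independent conditions on forms of degree $ds(s+1)/2$, that is, on $H^0(K_{X_s}+NH)$.
\item If $N\ge2s+2$, then $\Omega$ can be chosen so that its ideal sheaf on $X_s$ is generated by forms of degree $d$, and so that for some form $z$ of degree $d$ every function $p_k/z^k$ is defined and constant on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Cayley--Bacharach theorem \cite{EGH}, it suffices to find $\Omega\subset Gx$ that is a reduced complete intersection in $X_s$ of hypersurfaces whose degrees add up to at least $N$. We may assume that the non-zero coordinates of $x$ are $x_1,\dots,x_j$ and that $x_1^d,\dots,x_{s+1}^d$ are distinct. The constants below are chosen so that $x$ is a solution.

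If $j\ge s+2$, take the equations
$$x_i=c_ix_{s+2}\quad(i>s+2),\qquad p_{s+1}=c\,x_{s+2}^{(s+1)d}.$$
Their degrees add up to $N-s-2+(s+1)d\ge N$. Every solution on $X_s$ has $x_{s+2}\ne0$, and the equations determine $x_1^d,\dots,x_{s+1}^d$ up to order. So there are $d^{s+1}(s+1)!$ solutions, all in $Gx$. This is the B\'ezout number.

If $j=s+1$, take $x_i=0$ for $i>s+2$ and $x_1\cdots x_{s+2}=0$. The degrees add up to $N$. By Lemma \ref{smooth} in $s+1$ variables, the intersection is a disjoint union of $s+2$ reduced subsets of $Gx$.

For the second assertion let $q=\min(j,N-j)$. Put $z_i=x_i^d+x_{j+i}^d$ for $i\le q$ and $z_i=x_i^d$ for $q<i\le j$. Take the $N-1-s$ equations
$$x_ix_{j+i}=0\ \ (i\le q),\qquad x_i=0\ \ (i>j+q),\qquad z_i=c_iz_j\ \ (s<i<j).$$
They have degree at most $d$. The degrees add up to at least $(N-1-s)+q+(j-1-s)\ge N$, because $q+j\ge2s+2$. At a solution we have $p_k=\sum z_i^k$. Hence $z_j\neq0$, and $z_1/z_j,\dots,z_s/z_j$ are determined up to order. There are $2^qd^{j-1}s!$ solutions, all in $Gx$, and this is again the B\'ezout number. Finally, take $z=z_j$.
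\end{proof}

Now let $N\ge5$. We describe the map $X\dashrightarrow X'$; the same construction on $\PP^n$ appears in \cite[\S2]{CMS}. Let $Y\to X$ be the blow-up of $X_3$, with exceptional divisor $E$. It is given by $up_3=vp_2$ in a $\PP^1$-bundle with fibre coordinates $(u:v)$. The strict transform $Q=\{u=0\}$ of $X_2$ is isomorphic to $X_2$, and
$$K_Y=-IH+E,\qquad Q\sim2dH-E,\qquad E|_Q\sim3dH.$$
Setting $t=v/u$ defines a morphism $\psi\colon Y\to X'$. It contracts $Q$ to $O=(0:\dots:0:1)$ and is an isomorphism elsewhere. Thus $X'$ is normal, its class group is generated by $\OO(1)$, and
$$K_{X'}=\OO(2d-I),\qquad K_Y=\psi^*K_{X'}+\frac{I-3d}{d}\,Q.$$
For $I>3d$ it follows that $X'$ is a $G$-Mori fibre space over a point. If $3d<I\le4d$, then $O$ is singular, since the discrepancy of $Q$ is less than $n-1$.

The subscheme $Z=\{t=p_2=0\}\subset X'\setminus\{O\}$ is isomorphic to $X_3$. We also regard it as a subvariety of $E\subset Y$. We call the divisors $\{p_2=ct^2\}$, $c\in\CC$, and $\{t=0\}$ the \emph{leaves} of $X'$.

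\begin{lemma}\label{leaves}
Every leaf $R$ is irreducible and smooth along $Z$, has finite singular locus, and contains $Z$ as an ample Cartier divisor.
\end{lemma}
\begin{proof}
The smooth connected variety $Z$ is cut out on $R$ by $t$ or by $p_2$. So $R$ is smooth along $Z$, and $Z$ meets every complete curve in $R$.
\end{proof}

\section{Auxiliary results on singularities of pairs}

A \emph{boundary} is a formal multiple $D=\lambda\M$ of a non-empty linear system, with $\lambda\in\mathbb Q_{>0}$. If $\M\subset|\OO(m)|$, its \emph{degree} is $\lambda m$. We write $D\cdot\mathfrak b$ when an ideal sheaf $\mathfrak b$ is added with exponent one, and ``lc'' means log canonical.

Let $\M$ be mobile. The \emph{non-canonical locus} of $D$ is the union of the centres of the divisors of negative discrepancy. A log resolution shows that this locus is closed, that each of its components is such a centre, and that it is compatible with smooth pull-back.

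\begin{theorem}[Noether--Fano inequality; see {\cite[Theorem 4.2]{Co}}, {\cite[Chapter 3]{CS2}}]\label{NF}
Let $\pi\colon V\to S$ be a $G$-Mori fibre space, and let $|-mK_V+\pi^*A|$ be very ample, where $m>0$ and $A$ is invariant and ample. Let $V_0$ be a $G$-Mori fibre space over a point, $\chi\colon V_0\dashrightarrow V$ a $G$-birational map, and $\M$ the strict transform of this system. If $K_{V_0}+\lambda\M\equiv0$ and $(V_0,\lambda\M)$ is canonical, then $\chi$ is an isomorphism.
\end{theorem}

\begin{theorem}[inversion of adjunction; see {\cite[\S5.4]{KM}}]\label{adj}
Let $S$ be a smooth divisor in a smooth variety $V$, not contained in the base locus of $D\cdot\mathfrak b$. Then $(V,S+D\cdot\mathfrak b)$ is lc at a point of $S$ if and only if $(S,(D\cdot\mathfrak b)|_S)$ is lc there.
\end{theorem}

\begin{remark}\label{centre}
Let $T\subset V$ be the centre of a divisor of negative discrepancy for $(V,D)$. Then $(V,D\cdot\mathcal I_T)$ is not lc along $T$. If $T\subset S$, then neither is $(V,S+D)$, and hence neither is $(S,D|_S)$.
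\end{remark}

The following use of Nadel vanishing to bound orbits is standard; see \cite{CS1}.

\begin{lemma}\label{nadel}
Let $V$ be projective and klt, and let $A$, $L$ be Cartier divisors. Suppose that $\mathfrak b(A)$ is globally generated, $D+A$ is ample, and $L-K_V-D-A$ is nef. Then the isolated points of the non-lc locus of $(V,D\cdot\mathfrak b)$ impose independent conditions on $H^0(L)$.
\end{lemma}
\begin{proof}
For $c<1$ close to $1$, the multiplier ideal $\mathcal J$ of $cD\cdot\mathfrak b^c$ vanishes exactly on the non-lc locus. Moreover $H^1(\mathcal J(L))=0$ by \cite[\S9.4]{La}.
\end{proof}

The proof of the next lemma is Pukhlikov's argument for direct products \cite{Pu}.

\begin{lemma}\label{product}
Let $B$ be an affine space and $\mathfrak a$ an ideal on $B\times\Af^1$ whose zero set has codimension at least two. Suppose that $\mathfrak a$ is generated by polynomials of degree at most $1/\lambda$ in the last coordinate. Then the non-canonical locus of $(B\times\Af^1,\mathfrak a^\lambda)$ is a union of fibres of the projection to $B$.
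\end{lemma}
\begin{proof}
Let $F$ be a divisor of discrepancy $a(F)<0$. Its centre $T$ does not dominate $B$. So $\ord_F$ restricts on $\CC(B)$ to a positive multiple of $\ord_\Delta$, where $\Delta$ is a prime divisor on a smooth birational model $B'\to B$. Put $S=\Delta\times\Af^1$, let $\gamma$ be its discrepancy, and write $\mathfrak a\OO_{B'\times\Af^1}=\OO(-cS)\mathfrak a'$ with $\mathfrak a'|_S\ne0$.

On a general fibre of $S\to\Delta$ the ideal $\mathfrak a'$ vanishes to order at most $1/\lambda$. By Theorem \ref{adj}, the pair $(B'\times\Af^1,S+\mathfrak a'^\lambda)$ is lc over the generic point of $\Delta$. Therefore
$$0>a(F)\ge-1+(1+\gamma)\ord_F S.$$
Since $\ord_FS\ge1$, we get $\gamma<0$. The centre of $S$ on $B\times\Af^1$ contains every fibre that meets $T$.
\end{proof}

\begin{lemma}[cf. {\cite[\S2]{CMS}}]\label{pencil}
Let $X$ be a smooth Fano hypersurface of dimension at least three. If $|eH|$ contains a $G$-invariant pencil for some $e<I$, then $X$ is not $G$-solid.
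\end{lemma}
\begin{proof}
Remove the fixed part and resolve the map to $\PP^1$ equivariantly. A component of a general member has anti-ample dualizing sheaf. So the canonical class of its resolution is negative on general complete intersection curves, and is not pseudoeffective. The equivariant minimal model program over $\PP^1$ therefore ends with a $G$-Mori fibre space whose base dominates $\PP^1$.
\end{proof}

\section{Fermat hypersurfaces}\label{fermat}

We first bound the singularities of invariant boundaries that need not be mobile.

\begin{lemma}\label{points}
Let $D$ be a $G$-invariant boundary of degree $e\le N$ on $X_s$, where $s\le N-2$.
\begin{enumerate}
\item The non-lc locus of $(X_s,D)$ has no isolated points.
\item Suppose that $e\le N-d$ and $N\ge2s+2$. If $(X_s,D)$ is lc in a punctured neighbourhood of $x$, then $(X_s,D\cdot\mathfrak m_x)$ is lc at $x$.
\end{enumerate}
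\end{lemma}
\begin{proof}
Suppose that an assertion fails at $x$, and take $\Omega\subset Gx$ from the corresponding part of Lemma \ref{orbit}. Apply Lemma \ref{nadel} with $L=K_{X_s}+NH$, using $(\mathfrak b,A)=(\OO,0)$ in the first case and $(\mathcal I_\Omega,dH)$ in the second. Then $\Omega$ imposes independent conditions on $H^0(L)$, a contradiction.
\end{proof}

\begin{lemma}\label{lc}
Let $D$ be as in Lemma \ref{points}. If $e\le(s+1)d$, then $(X_s,D)$ is lc. If $e\le(s+2)d$, then it is lc outside $X_{s+1}$.
\end{lemma}
\begin{proof}
We use descending induction on $s$. Let $e\le(s+2)d$ and write $D=aX_{s+1}+D'$, where $X_{s+1}$ is not in the base locus of $D'$. The pair $(X_s,X_{s+1}+D')$ is lc near $X_{s+1}$. For $s=N-2$ this holds because $X_{s+1}$ is a single orbit. Otherwise it follows from the first assertion for $s+1$ and Theorem \ref{adj}.

As $X_{s+1}$ is ample, the non-lc locus of $D'$ is finite, hence empty by Lemma \ref{points}. So $(X_s,X_{s+1}+D')$ is lc everywhere. Both assertions follow, because $a\le1$ when $e\le(s+1)d$.
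\end{proof}

\begin{lemma}\label{leaflc}
Let $N\ge5$, and let $D$ be a boundary of degree at most $\min(4d,N)$ on a leaf $R$, cut out by $W$-invariant forms. Then $(R,D)$ is lc outside the union of $Z$ and a finite set.
\end{lemma}
\begin{proof}
Write $D=aZ+D'$, with $Z$ not in the base locus of $D'$. The restriction of $D'$ to $Z\simeq X_3$ is lc by Lemma \ref{lc}. So $(R,D')$ is lc near the ample divisor $Z$.
\end{proof}

\begin{proposition}\label{main}
Let $N\ge6$ and $1\le I\le4d$. Let $\M$ be a mobile linear system on $X$ spanned by $W$-invariant forms, and let $D=\lambda\M_Y$ be a multiple of its strict transform on $Y$. Suppose that
$$K_Y+D\equiv\alpha E+\beta Q,\qquad\alpha,\beta\ge0,\qquad\alpha\beta=0.$$
Then $(Y,D)$ is canonical.
\end{proposition}
\begin{proof}
Let $\M_Y\subset|mH-kE|$, so that $\lambda m=I+2d\beta$ and $\lambda k=1-\alpha+\beta$. In particular $\alpha\le1$. The forms $g$ spanning $\M$ lie in $(p_2,p_3)^k$ modulo $p_1$, and on $X'$ the system is spanned by the invariant weighted forms $g/p_2^k$. The degrees of $D$ on $Q$ and on $X'$ are
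\begin{align*}
e_Q&=\lambda(m-3dk)=I-3d+3d\alpha-d\beta,\\
e'&=\lambda(m-2dk)=I-2d+2d\alpha.
\end{align*}
Both are at most $I=N-d\le4d$. If $\beta>0$, then $I>3d$, $e_Q\le d$ and $e'\le2d$.

Suppose that the non-canonical locus has an irreducible component $T$.

\smallskip
\emph{Step 1: $T$ is not contained in $Q\cup Z$.}
Let $\beta>0$. Then $(Q,D|_Q)$ is lc by Lemma \ref{lc}. On the leaf $R=\{t=0\}$ write $D|_R=aZ+D'$ as before. Here $Z$ has degree $2d$, so $a\le1$. Since $(Z,D'|_Z)$ is lc, the pair $(R,D|_R)$ is lc near $Z$. Remark \ref{centre} gives the claim.

Let $\beta=0$. Then $(Q,D|_Q)$ is lc outside $Q\cap E$ by Lemma \ref{lc}, so it suffices to prove that $(E,D|_E)$ is lc. The divisor $E$ is a split $\PP^1$-bundle over $X_3$. A general member of $\M_Y|_E$ has an equation $\sum g_iu^iv^{k-i}$, where the $g_i$ are invariant forms of degree at most $m$. Rescaling $u$ degenerates this equation to a single non-zero term $g_iu^iv^{k-i}$. We have $\lambda k\le1$ and $\lambda\deg g_i\le I$, so the limiting pair is lc by Lemma \ref{lc}. Log canonicity is open in proper families, so $(E,D|_E)$ is lc.

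\smallskip
\emph{Step 2: $\nu\le3$ on $T$.}
Suppose otherwise, and pass to the affine cone
$$C=\{p_1=tp_2-p_3=0\}\subset\Af^{N+1}$$
over $X'$. Let $\widehat T\subset C$ be the cone over $\psi(T)$, and let $(x,t)$ be a general point of $\widehat T$. At this point $\nu\ge4$, and $(t,p_2)\ne(0,0)$ by Step 1.

Call a set $J$ of four indices \emph{admissible} if the numbers $x_i^d$, $i\in J$, are distinct and non-zero. The map
$$\bigl(t,\ p_2,\ (x_i)_{i\notin J};\ p_4\bigr)\colon\ C\longrightarrow\Af^{N-2}\times\Af^1$$
is the quotient by the group $\mu_d^4\rtimes S_4$ acting on the coordinates in $J$. For admissible $J$ it is \'etale at $(x,t)$. The forms spanning our system descend to polynomials of degree at most $e'/(4d\lambda)\le1/\lambda$ in $p_4$. By Lemma \ref{product}, $\widehat T$ contains the smooth germ of a curve through $(x,t)$ along which $t,p_1,p_2,p_3$ and the $x_i$ with $i\notin J$ are constant. Let $\xi_J$ be a non-zero tangent vector to this curve.

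In particular, through a general point of $T$ there is a curve in $T$ which lies in a leaf and is not contained in $Z$. If $T$ itself lay in a leaf $R$, then $(R,D|_R)$ would not be lc along $T$, contrary to Lemma \ref{leaflc}. So the leaf through a general point of $T$ is a general leaf.

Suppose that $T$ lies in a coordinate hyperplane, say in $X''=X'\cap\{x_N=0\}$. This is the variety $X'$ for $N-1$ variables. By Remark \ref{centre}, $(X'',D|_{X''})$ is not lc along $T$. By Theorem \ref{adj}, its restriction to a general leaf of $X''$ is not lc along one of the curves just found. Since $e'\le\min(4d,N-1)$, this contradicts Lemma \ref{leaflc} in $N-1$ variables.

Hence all $x_i$ are non-zero. Fix an admissible set $J_0$. For each $i\notin J_0$ choose an admissible set $J_i$ consisting of $i$ and three elements of $J_0$. The Vandermonde determinant on these three elements is non-zero, so $\xi_{J_i}$ has non-zero $i$-th coordinate. Thus $\xi_{J_0}$ and the $\xi_{J_i}$ are $N-3$ linearly independent tangent vectors to $\widehat T$. They all annihilate $t$ and $p_2$. The Euler vector is also tangent to $\widehat T$, and it does not annihilate both. So $\dim\widehat T\ge N-2=\dim C-1$. This contradicts the mobility of $\M$.

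\smallskip
\emph{Step 3: $T$ is a point.}
By Step 2 and Lemma \ref{smooth}, $T$ is disjoint from $E$. We regard it as a subvariety of $X$ disjoint from $X_3$. If $\dim T>0$, there is a point $x\in T\cap X_2$, and $\nu(x)=3$.

Since $\nu\le3$ on $T$, the coordinates that do not vanish identically on $T$ fall into three groups, and the $d$-th powers agree within each group. So $T$ lies in a plane with coordinates $u_1,u_2,u_3$ on which $p_j=\sum m_iu_i^{jd}$ for some positive integers $m_i$. At $x$ the $u_i^d$ are distinct and non-zero, so the differentials of $p_1$ and $p_2$ on this plane are independent. Thus $T$ is a curve, smooth at $x$ and transverse to $X_2$.

By Remark \ref{centre} and Theorem \ref{adj}, the pair $(Q,D|_Q\cdot\mathfrak m_x)$ is not lc at $x$. But $(Q,D|_Q)$ is lc near $x$ by Lemma \ref{lc}, and $e_Q\le N-d$. This contradicts Lemma \ref{points}(2) with $s=2$.

\smallskip
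\emph{Step 4: $T$ is not a point.}
Let $T=\{x\}$. Then $x\in X\setminus X_2$, and $D$ is canonical in a punctured neighbourhood of $x$. If $\beta=0$, then $\lambda\M$ has degree $N-d$ on $X$, and we contradict Lemma \ref{points}(2) with $s=1$.

If $\beta>0$, then $X'$ is terminal and $K_{X'}+D\equiv0$. Take $\Omega\subset Gx$ from Lemma \ref{orbit}(2) with $s=1$. Let $\mathfrak b$ be the ideal on $X'$ generated by the forms of degree $d$ in $x_1,\dots,x_N$ that vanish on $\Omega$. By Lemma \ref{nadel} with $A=L=\OO(d)$, the set $\Omega$ imposes independent conditions on $H^0(X',\OO(d))$. This space is spanned by $t$ and the forms of degree $d$ in the $x_i$. On $\Omega$, however, $t=p_3/p_2$ is a constant multiple of the form $z$. So $\Omega$ imposes independent conditions on forms of degree $d$, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $I>4d$, apply Lemma \ref{pencil} to the pencil spanned by $p_2^2$ and $p_4$. This proves (3).

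Let $I\le4d$, let $X\dashrightarrow V$ be a $G$-birational map to a $G$-Mori fibre space, and let $\M$ be the system of Theorem \ref{NF}. Replace it by the system spanned by the products $\prod_{w\in W}w(g)$, where $g$ runs over the equations of its members. This multiplies the degree and the order along every divisorial valuation by $|W|$. So it does not affect whether the normalized pairs are canonical, and we may assume that $\M$ is spanned by invariants. Let $\M_Y\subset|mH-kE|$. Restriction to $Q$ gives $m\ge3dk$.

If $Ik\le m$, put $\lambda=I/m$. Then $K_Y+\lambda\M_Y\equiv(1-\lambda k)E$ with $1-\lambda k\ge0$. By Proposition \ref{main}, the pair $(X,\lambda\M)$ is canonical, so $X\dashrightarrow V$ is an isomorphism. This is the only possibility when $I\le3d$, which proves (1).

If $Ik>m$, then $I>3d$. Put $\lambda=(I-2d)/(m-2dk)$. Then $K_Y+\lambda\M_Y\equiv(\lambda k-1)Q$ with $\lambda k>1$. By Proposition \ref{main} the corresponding pair on $X'$ is canonical, so $X'\dashrightarrow V$ is an isomorphism. Since $X'$ is singular and $X$ is smooth, (2) follows.
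\end{proof}

\section{Hypersurfaces of index greater than $3d$}

It remains to prove the ``only if'' parts of Theorem \ref{A}. Let $V=\CC^N$, let $X=\{f=0\}\subset\PP(V)$ be any smooth hypersurface of degree $d\ge3$ with $N>4d$, and let $G\subset\Aut(X)$. The group $\Aut(X)$ is finite and acts by projective transformations \cite{MM}. So $G$ is the image of a finite group $\Gamma\subset\operatorname{GL}(V)$ that fixes $f$.

Choose a decomposition $V=V_1\oplus\dots\oplus V_k$ into non-zero subspaces permuted by $\Gamma$, with $k$ maximal. By maximality, the stabilizer of each $V_i$ acts on it \emph{primitively}: it permutes no decomposition of $V_i$ into two or more summands.

\subsection*{The case $k\ge3$}

For $x=\sum x^{(i)}$ with $x^{(i)}\in V_i$, put $y_i(x)=\langle\nabla f(x),x^{(i)}\rangle$. These forms have degree $d$, are permuted by $\Gamma$, and add up to $d\cdot f$.

\begin{lemma}\label{dominant}
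The map $(y_1,\dots,y_k)$ from the affine cone $\widehat X$ to the hyperplane $\sum y_i=0$ is dominant.
\end{lemma}
\begin{proof}
The torus $(\CC^*)^k$ rescales the summands, with moment map $\mu(x,\xi)=(\langle\xi,x^{(i)}\rangle)_i$ on $V\times V^*$. Let $\Lambda$ be the conormal bundle of $\widehat X\setminus0$. It is Lagrangian, and $\mu(\Lambda)$ is the image in question.

Suppose that the image is not dense, and let $\Phi$ be a general fibre of $\mu|_\Lambda$. There is $a\in\CC^k$, not proportional to $(1,\dots,1)$, such that the differential of $\langle a,\mu\rangle|_\Lambda$ vanishes at all points of $\Phi$. The corresponding Hamiltonian vector field is then tangent to $\Lambda$ along $\Phi$. It preserves $\mu$, so it is tangent to $\Phi$.

Hence for general $x\in\widehat X$ the cone $\widehat X$ contains $\exp(\CC a)x$ for some such $a$. Taking the Zariski closure, it contains the orbit of $x$ under a non-scalar subtorus. There are only countably many subtori, so one non-scalar subtorus preserves $\widehat X$. This contradicts the finiteness of $\Aut(X)$.
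\end{proof}

\begin{lemma}\label{two}
If $X$ has two distinct $G$-irreducible divisors, cut out by forms of degrees at most $2d$ and at most $3d$, then $X$ is not $G$-birationally rigid.
\end{lemma}
\begin{proof}
Assume that $X$ is rigid. Let $\{F_a=0\}$ be a $G$-irreducible divisor of the least possible degree $a\le2d$, and let $\{F_b=0\}$ be another one, of degree $b\le3d<I$. By Lemma \ref{pencil}, $c=b-a$ is positive. Let $\M$ be spanned by $F_b$ and the multiples of $F_a$ of degree $b$. It maps $X$ birationally onto the complete intersection
$$\{f=tF_a-F_b=0\}\subset\PP(1^N,c),$$
on which it becomes $|\OO(c)|$ and the dualizing sheaf is $\OO(a-I)$.

Let $\lambda<(I-a)/c$. On an equivariant resolution of this variety, $K+\lambda\M$ is negative on general complete intersection curves. The equivariant minimal model program for this mobile pair ends with a $G$-Mori fibre space on which $-(K+\lambda\M)$ is relatively ample. By rigidity we obtain a $G$-birational self-map $\chi$ of $X$ with $\deg\chi_*\M<I/\lambda$. If $\chi^{-1}$ is given by forms of degree $h$ without a common divisor on $X$, then $ch\le\deg\chi_*\M$.

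The number $cI/(I-a)$ is less than both $b$ and $3c$, and it is less than $2c$ if $a\le d$. Take $\lambda$ so close to $(I-a)/c$ that $I/\lambda$ satisfies the same inequalities. The case $h=1$ is impossible, since it gives $\deg\chi_*\M=b$. So $h=2$ and $a>d$.

Let $q=(q_1,\dots,q_N)$ be the quadrics defining $\chi^{-1}$. Then $f(q)=fg$ with $\deg g=d$. No quadric contains $X$, so the equivariance of $q$ holds on all of $V$, and $g$ is semi-invariant. Since $a>d$, it must be a constant multiple of $f$. The $q_i$ have a common zero on $X$, for otherwise $\chi^{-1}$ would have degree $2^n$. At that point $f(q)$ has multiplicity at least $d\ge3$, while $f^2$ has multiplicity $2$. Hence $f(q)=0$ identically.

Differentiating, we see that for general $x\in V$ the quadric $\sum\xi_iq_i$ with $\xi=\nabla f(q(x))$ is singular at $x$. These points $\xi$ are dense in the dual hypersurface of $X$, which is irreducible of degree $d(d-1)^n>N$. No non-zero minor of the matrix of $\sum\xi_iq_i$ can vanish on that hypersurface, so our quadric has maximal rank in its linear system. The kernel of a member of maximal rank lies in the base locus. This is absurd, because $x$ is general.
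\end{proof}

\begin{proposition}\label{many}
If $k\ge3$, then $X$ is not $G$-birationally rigid. If moreover $N>5d$, it is not $G$-solid.
\end{proposition}
\begin{proof}
For $k=3$ the $y_i$ span an invariant pencil of degree $d$ on $X$, and Lemma \ref{pencil} applies. For $k\ge4$ the invariants $\pi_j=\sum y_i^j$, $j=2,3,4$, are algebraically independent on $\widehat X$ by Lemma \ref{dominant}. Lemma \ref{two} then applies to suitable components of the divisors of $\pi_2$ and $\pi_3$. If $N>5d$, Lemma \ref{pencil} applies to the pencil spanned by $\pi_2^2$ and $\pi_4$.
\end{proof}

\subsection*{The case $k\le2$}

We use the following known facts, in which $C$ is an absolute constant and $T$ is a non-abelian finite simple group.
\begin{enumerate}
\item[(a)] The group $T$ is generated by two elements, so $|\Aut T|\le|T|^2$. If $T$ is not alternating and embeds in $\operatorname{PGL}_b(\CC)$, then $\log|T|\le C\log^2b$. These follow from the classification and \cite{LSe}.
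\item[(b)] Every element of $T$ is a product of at most $C\log|T|$ conjugates of any given non-trivial element \cite{LSh}.
\item[(c)] For large $m$, a non-trivial irreducible projective representation of $A_m$ of dimension at most $m^4$ comes from a real linear representation of $S_m$. It is the standard one, of dimension $m-1$, or has dimension at least $m(m-3)/2$ \cite{Ra,Sch}.
\end{enumerate}
For a unitary $b\times b$ matrix $g$ put
$$\delta(g)=b-|\tr g|=\tfrac12\min_{|\zeta|=1}\|g-\zeta\|^2,$$
where the norm is the Hilbert--Schmidt norm; compare the deviation used in \cite{GT}. The function $\sqrt\delta$ is subadditive. It is unchanged by conjugation, inversion and multiplication by scalars.

\begin{lemma}\label{primitive}
Let $b$ be sufficiently large, let $\Theta\subset\operatorname{GL}_b(\CC)$ be a finite primitive group, and let $\bar\Theta$ be its image in $\operatorname{PGL}_b(\CC)$. Then one of the following holds:
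\begin{enumerate}
\item $\sum_{1\ne g\in\bar\Theta}\exp(-\delta(g)/20)\le b^{-2}$;
\item in some degree at most $b/4$ there are more than $2b$ linearly independent semi-invariant forms with the same character.
\end{enumerate}
\end{lemma}
\begin{proof}
By primitivity, the restriction of $\CC^b$ to any normal subgroup is isotypic. In particular, abelian normal subgroups are scalar. Write the socle of $\bar\Theta$ as $S=A\times T_1\times\dots\times T_r$, with $A$ abelian and the $T_i$ non-abelian simple.

The commutator pairing on $A$ is non-degenerate. So the non-trivial elements of $A$ have trace zero, and $|A|\le b^2$. The $T_i$ lift to commuting quasisimple subgroups of $\Theta$, each of which acts by a multiple of one irreducible representation of dimension $b_i\ge2$, with $\prod b_i\le b$. Thus $r\le\log_2b$. The mean of $|\tr|^2$ on $T_i$ is $(b/b_i)^2$, so $T_i$ has an element with $\delta\ge b/2$.

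The centralizer of $S$ in $\bar\Theta$ is $A$. Indeed, commutators map this centralizer to the character group of $A$, and the map is bijective on $A$. Its kernel is normal in $\bar\Theta$ and meets the socle trivially, so it is trivial.

Call $T_i$ \emph{large} if $T_i\simeq A_m$ with $m>b^{0.3}$. There are at most three large factors. Let $S_1$ be their product, and let $S_0$ be the product of $A$ and the other factors. Since $\bar\Theta/A$ embeds in $\Aut S_0\times\Aut S_1$, fact (a) gives
\begin{equation}\label{index}
[\bar\Theta:S_1]\le\exp(b^{0.31}).
\end{equation}
We claim that
\begin{equation}\label{gap}
\delta(g)\ge b^{0.37}\quad\text{if $1\ne g\in S_0$, or if $g$ does not centralize $S_0$.}
\end{equation}
After taking at most two commutators we obtain a non-trivial element of $A$ or of a simple factor of $S_0$. By (b), some product of at most $b^{0.31}$ conjugates of $g^{\pm1}$ therefore has $\delta\ge b/2$. Subadditivity of $\sqrt\delta$ gives \eqref{gap}. If $S_1$ is trivial, then \eqref{index} and \eqref{gap} imply the first alternative.

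Suppose that $S_1$ is non-trivial, and let $m$ be the largest degree of its factors. By (c) and Clifford theory, $\CC^b=U\otimes U'$, where $U$ is the complexification of an absolutely irreducible real representation of $S_1$, and every $g\in\Theta$ has the form $g_U\otimes g'$. By Schur's lemma we can rescale $g_U$ to be real orthogonal. The matrices $\pm g_U$ form a group $\Theta_U$ of order at most $12(m!)^3$. Put $u=\dim U$ and $w=\dim U'$, and view vectors as $u\times w$ matrices. There are three cases.

\smallskip
\emph{(i) $U$ is not the standard representation of a single factor.}
Then $u\ge mb^{0.3}/3$, so $\log|\Theta_U|=o(u)$ and $w\le u/2$. Let $j=\lfloor u/8\rfloor$. The Grassmannian $\operatorname{Gr}(w,U)$ contains a linear $\PP^{u-w}$, so the space of real Pl\"ucker forms of degree $j$ on it has dimension at least $2^j$.

Choose successively real forms $\varphi_i$ of degree $j$ and real points $z_i$ such that $\varphi_i$ vanishes on the orbits of $z_1,\dots,z_{i-1}$ but not at $z_i$. This is possible as long as $(i-1)|\Theta_U|<2^j$. The invariant $\sum_{g\in\Theta_U}(g\varphi_i)^2$ vanishes at $z_1,\dots,z_{i-1}$ and is positive at $z_i$. We obtain more than $2b$ linearly independent invariants. Substituting maximal minors gives semi-invariants of $\Theta$ of degree $2jw\le b/4$ with a common character.

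\smallskip
\emph{(ii) $U$ is standard and $w<\log^2b$.}
View a vector $x$ as an $m\times w$ matrix with zero column sums. Put $\Delta=\det(x^{\mathsf T}x)$ and $\Pi=x(x^{\mathsf T}x)^{-1}x^{\mathsf T}$. Then
$$\Delta^3,\qquad\Delta^3\sum_i\Pi_{ii}^2,\qquad\Delta^3\sum_i\Pi_{ii}^3$$
are semi-invariant forms of degree $6w$ with a common character. They are algebraically independent. To see this, fix general first $w-1$ columns supported on the first $w$ rows, and let the last column $v$ be supported on the remaining rows. The three forms then determine $\sum v_i^2$, $\sum v_i^4$, $\sum v_i^6$ up to finitely many choices. The monomials of degree $\lceil2\sqrt b\,\rceil$ in these forms give the second alternative.

\smallskip
\emph{(iii) $U$ is standard and $w\ge\log^2b$.}
Here $g_U=\pm\sigma_g$ with $\sigma_g\in S_m$. If $\sigma_g$ moves $l$ points, then $\delta(g)\ge w(u-|\tr g_U|)\ge wl/2$. At most $m^l$ permutations move $l$ points. Hence
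$$\varepsilon=\sum_{l\ge2}m^l\exp(-wl/80),$$
which is smaller than any fixed power of $1/b$ for large $b$, bounds the sum of $\exp(-wl/80)$ over all non-trivial permutations.

By \eqref{gap}, an element with $\delta(g)<b^{0.37}$ centralizes $S_0$. Two such elements with the same $\sigma_g$ differ by an element of $A$ with $\delta<b$, so they coincide. These elements therefore contribute at most $\varepsilon$ to the sum in the first alternative. By \eqref{index}, each permutation arises from at most $\exp(b^{0.31})$ elements. So the remaining elements contribute at most $(1+\varepsilon)\exp(b^{0.31}-b^{0.37}/40)$. The first alternative follows.
\end{proof}

\begin{proposition}\label{few}
If $k\le2$ and $N$ exceeds an absolute constant, then $X$ is not $G$-solid.
\end{proposition}
\begin{proof}
It suffices to find more than $N$ linearly independent semi-invariants of $\Gamma$ with a common character, in some degree $e_0<3N/4<I$. Indeed, those that vanish on $X$ are products of $f$ with semi-invariants of degree $e_0-d$ and the same character. So in one of the degrees $e_0,e_0-d,\dots$ the restrictions to $X$ contain a pencil, and Lemma \ref{pencil} applies.

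Let $\Gamma^0\subset\Gamma$ be the subgroup, of index at most two, that preserves each summand. It is also enough to find more than $N$ independent semi-invariants $\varphi$ of $\Gamma^0$ with a common character in a degree less than $3N/8$. For if $\gamma\in\Gamma\setminus\Gamma^0$, the map $\varphi\mapsto\varphi\cdot\gamma(\varphi)$ is a finite morphism of projective spaces, and its values are semi-invariants of $\Gamma$ with a common character.

Let $\Gamma_i$ be the image of $\Gamma^0$ in $\operatorname{GL}(V_i)$, and let $b=\dim V_1\ge N/2$. By the previous paragraph we may assume that the first alternative of Lemma \ref{primitive} holds for every summand of dimension $b$. Since $\delta\le b$, this gives $|\bar\Gamma_i|\le\exp(b/20)$ for these summands.

As $d<N/4$, there is a multiple $e$ of $d$ with $N/8\le e<3N/8$. The space $P_e$ of forms of degree $e$ on $V_1$ has dimension $\rho=\binom{b+e-1}{e}\ge2^{b/8}$. Put $\tau=e/(b+e)$, so that $\tau\ge1/9$. For $|\zeta|=1$ we have
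$$\frac{|1-\tau\zeta|^2}{(1-\tau)^2}\ge1+\frac{1-\operatorname{Re}\zeta}4\ge\exp\frac{1-\operatorname{Re}\zeta}{10}.$$
The trace of $g\in\Gamma_1$ on $P_e$ is the coefficient of $z^e$ in $\det(1-zg^{-1})^{-1}$. Cauchy's estimate on the circle $|z|=\tau$ gives
\begin{equation}\label{trace}
|\tr(g\mid P_e)|\le\tau^{-e}(1-\tau)^{-b}\exp(-\delta(g)/20)\le4b\rho\exp(-\delta(g)/20).
\end{equation}
The second inequality holds because $\binom{b+e}e\tau^e(1-\tau)^b$ is the largest of $b+e+1$ terms with sum $1$.

Suppose that $f|_{V_1}\ne0$. Then the scalars in $\Gamma_1$ are $d$-th roots of unity and act trivially on $P_e$. Averaging the character over $\bar\Gamma_1$ and using \eqref{trace}, we find at least
$$(1-4/b)\,2^{b/8}\exp(-b/20)>N$$
linearly independent invariants of $\Gamma^0$ of degree $e$, as required.

Suppose that $f|_{V_1}=0$. A linear subspace of $X$ has dimension at most $n/2$, so $k=2$ and $\dim V_2=b$. By symmetry we may assume that $f|_{V_2}=0$ as well. Smoothness of $X$ along $\PP(V_1)$ and $\PP(V_2)$ forces the components of $f$ of bidegrees $(d-1,1)$ and $(1,d-1)$ to be non-zero. Their product is an invariant of $\Gamma^0$ of bidegree $(d,d)$. So $\Gamma^0$ acts on forms of bidegree $(e,e)$ through a subgroup of $\bar\Gamma_1\times\bar\Gamma_2$. By \eqref{trace} the space of invariants of this bidegree has dimension at least
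$$\bigl(2-(1+4/b)^2\bigr)\,2^{b/4}\exp(-b/10)>2N.$$
Some eigenspace of $\Gamma/\Gamma^0$ in it has dimension greater than $N$, and $2e<3N/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Existence follows from Theorem \ref{B}. Non-existence follows from Propositions \ref{many} and \ref{few}, because superrigidity implies rigidity and rigidity implies solidity.
\end{proof}

We do not know whether one can take $n_0=4$. By Proposition \ref{many}, any exception must come from a representation that is primitive or is a sum of two primitive blocks.

\end{document}
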